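\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\textup{Sd}}
\newcommand{\Lk}{\textup{Lk}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{The giant component of random hypersurfaces\\ in a finite simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We colour at random the vertices of a high barycentric subdivision of a finite $n$-dimensional simplicial complex and consider the hypersurface which separates the two colours. When $n\geq4$, we prove that it has a unique giant component, however unbalanced the colouring is, and that this component carries a positive share of every intermediate Betti number. When $n=3$, the same holds for nearly balanced colourings and fails for very unbalanced ones. When $n=2$, it always fails. This answers a question of Salepci and Welschinger.
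\end{abstract}

\section{Introduction}

Let $K$ be a finite simplicial complex of dimension $n\geq2$ and let $\Sd^d(K)$ be its $d$-th barycentric subdivision. We assume that every simplex of $K$ is a face of an $n$-simplex, and that any two $n$-simplices are joined by a chain in which consecutive ones share a facet. Let $\nu\in\,]0,1[$ and let $\epsilon\in C^0(\Sd^d(K);\Z/2\Z)$ vanish at each vertex with probability $\nu$, independently. The vertices where it vanishes are called black, the others white. Following Salepci and Welschinger \cite{SW1}, we denote by $V_\epsilon$ the union of the blocks dual to the edges whose ends have different colours. This hypersurface is the analogue of Viro's patchworks for barycentric subdivisions.

Let $N=f_n(K)(n+1)!^d$ be the number of $n$-simplices of $\Sd^d(K)$. The expected Betti numbers of $V_\epsilon$, taken with $\Z/2\Z$-coefficients, are of order $N$ by \cite{SW1}, where the lower estimate comes from counting closed components inside small simplices. By Theorems 1.1 and 1.2 of \cite{SW2}, the two limits
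$$e_{p,\nu}(n)=\lim_{d\to+\infty}\frac{\E(b_p(V_\epsilon))}{N},\qquad \tilde e_{p,\nu}(n)=\lim_{d\to+\infty}\frac{\E(\tilde b_p(V_\epsilon))}{(n+1)!^d}$$
exist, and the first does not depend on $K$. In the second, $K$ is the standard simplex $\Delta_n$ and $\tilde b_p$ only counts the components which avoid $\partial\Delta_n$. Thus $\tilde e_{p,\nu}(n)$ measures the homology of the small components. Salepci and Welschinger show that $e_{0,\nu}(n)=\tilde e_{0,\nu}(n)$ and ask whether equality holds in every degree, that is, whether the small components account for the whole topology. Our main result answers this question, see Theorem~\ref{Thm_Giant}, Corollary~\ref{Cor_Plane} and Proposition~\ref{Prop_Small}.

\begin{thm}\label{Thm_Main}
There exist $0<\nu_0\leq\nu_1<\frac12$ such that the following holds for every $n\geq2$ and $\nu\in\,]0,1[$.
\begin{enumerate}
\item If $n\geq4$, or if $n=3$ and $\nu_1<\nu<1-\nu_1$, then $e_{p,\nu}(n)>\tilde e_{p,\nu}(n)$ for every $1\leq p\leq n-2$.
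\item If $n=2$, or if $n=3$ and $\min(\nu,1-\nu)<\nu_0$, then $e_{p,\nu}(n)=\tilde e_{p,\nu}(n)$ for every $p$.
\end{enumerate}
\end{thm}

In the first case, no count of small components can therefore give the true asymptotics of the intermediate Betti numbers. The missing homology is carried by a single component. We define the \emph{size} $|\Sigma|$ of a union $\Sigma$ of components as the number of $n$-simplices of $\Sd^d(K)$ which it meets, and we denote by $\Gamma_\epsilon$ a component of maximal size. An event holds \emph{with high probability} if its probability tends to one as $d$ grows to $+\infty$.

\begin{thm}\label{Thm_IntroGiant}
In the first case of Theorem~\ref{Thm_Main}, for every $p$,
$$\frac{b_p(\Gamma_\epsilon)}{N}\longrightarrow e_{p,\nu}(n)-\tilde e_{p,\nu}(n)\quad\text{in }L^1 .$$
There is $c>0$ such that $|\Gamma_\epsilon|\geq cN$ with high probability, while the size of the second largest component is $o(N)$ in probability. If $K$ is a manifold, then $\pi_1(\Gamma_\epsilon)\to\pi_1(K)$ is onto with high probability. In the second case of Theorem~\ref{Thm_Main}, $|\Gamma_\epsilon|/N$ tends to zero in $L^1$.
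\end{thm}

In \S2.3 of \cite{SW2}, the question is related to a crossing probability. Let $\sigma$ be an $n$-simplex of some subdivision $\Sd^m(\Delta_n)$, disjoint from $\partial\Delta_n$. For $d\geq m$, let $P_d(\sigma)$ be the probability that $V_\epsilon$ contains a path from $\sigma$ to $\partial\Delta_n$. It is asked there whether $P_d(\sigma)$ tends to one, with a special mention of dimension two. We prove the following, see Corollaries~\ref{Cor_Gamma} and \ref{Cor_Plane}.

\begin{thm}\label{Thm_IntroCross}
In the first case of Theorem~\ref{Thm_Main}, $P_d(\sigma)$ tends to one. If $n=2$, then $\sup_dP_d(\sigma)<1$ for every $\nu$, and $\liminf_dP_d(\sigma)>0$ for $\nu=\frac12$.
\end{thm}

On triangulations of bounded degree, there is no giant component when $\nu$ is small. Barycentric subdivisions behave differently because, after $m$ subdivisions, each piece of a face of codimension at least two lies in $2^m$ or more $n$-simplices. These provide many independent attempts to connect the black vertices of the piece. When $n\geq4$ this applies to triangles, along which the colouring then behaves as if $\nu$ were close to one. When $n=3$ it only applies to edges, and an edge is cut by its white vertices. We get around those on the spheres which surround them, thanks to a planar estimate, Theorem~\ref{Thm_Corners}. In both cases we obtain the following, see Theorem~\ref{Thm_Linked}.

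\begin{thm}\label{Thm_IntroLinked}
If $n\geq4$, or if $n=3$ and $\nu>\nu_1$, there is $C>0$ such that for all $0\leq g\leq d$, the black vertices of $\Sd^g(\Delta_n)$ are all joined to one another by black paths of $\Sd^d(\Delta_n)$, except with probability at most $C^{g+1}2^{-2^{(d-g-C)/2}}$.
\end{thm}

Three questions are not settled here. We do not know whether one can take $\nu_0=\nu_1$, nor whether $P_d(\sigma)$ converges when $n=2$, and we do not treat the subcomplexes of higher codimension of \cite{SW1}.

The paper is organized as follows. Section~\ref{Sect_Clusters} relates $V_\epsilon$ to the clusters of each colour. Section~\ref{Sect_Plane} contains the planar estimates and Section~\ref{Sect_Linked} the proof of Theorem~\ref{Thm_IntroLinked}. The giant component is constructed in Section~\ref{Sect_Giant}, and the cases where it does not exist are treated in Section~\ref{Sect_None}.

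These results have counterparts in the study of random algebraic hypersurfaces and nodal sets \cite{GW,NS}. There, Sarnak predicted a giant component in dimensions three and more, on the basis of simulations by Barnett and Jin, and Wigman raised the question of its contribution to the Betti numbers, see \cite{SaWi,Wi}. For the Bargmann--Fock field, Beffara and Gayet \cite{BG} proved crossing estimates in the plane. Duminil-Copin, Rivera, Rodriguez and Vanneuville \cite{DRRV} proved that an unbounded nodal component exists in higher dimensions, and Severo \cite{Se} that it is unique. These works use translation invariance, which has no analogue here. Bond percolation on the barycentric subdivisions of a triangle was studied by Lougee and Steinhurst \cite{LS}.

We borrow several classical techniques. Reflecting a lowest crossing comes from the Russo--Seymour--Welsh theory, in the form given by Smirnov (see \cite{We}), and reflections were used on self-similar spaces by Barlow and Bass \cite{BB}. The recursion of \S\ref{Ssect_General} is of the kind used for fractal percolation in \cite{CCD}, and Proposition~\ref{Prop_Unique} uses the sprinkling method of \cite{ACCFR}.

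\section{Structure of the clusters}\label{Sect_Clusters}

We first fix some vocabulary. By \S2 of \cite{SW1}, $V_\epsilon$ meets a simplex of $\Sd^d(K)$ exactly when both colours occur among its vertices. The intersection is then a cell, and these cells give $V_\epsilon$ a CW-structure. In the interior of an $n$-simplex of $K$, $V_\epsilon$ is a manifold of dimension $n-1$.

A simplex $S$ of $\Sd^{d-j}(K)$ is said to have \emph{height} $j$, so that it carries the coloured complex $\Sd^j(S)$. If $S$ is an $n$-simplex, the $n$-simplices of $\Sd(S)$ are its \emph{children}, and they are \emph{siblings} of one another. The $n$-simplices of height zero are called \emph{chambers}. The interior of a simplex always means its relative interior.

Unless otherwise stated, a path is an edge path of the finest subdivision. It is black if all its vertices are black. A black \emph{cluster} is a connected component of the graph spanned by the black vertices, and its size is the number of chambers which it meets. The same terms are used for white. A chamber meets at most one cluster of each colour and at most one component of $V_\epsilon$. In particular,
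\begin{equation}\label{Eqn_Size}
b_p(\Sigma)\leq2^{n+1}|\Sigma|\quad\text{for every union $\Sigma$ of components of $V_\epsilon$.}
\end{equation}

An event is increasing if it is preserved when white vertices are turned black. We use two inequalities on such events, see Chapter~2 of \cite{G}. By the Harris inequality, they are positively correlated. By the van den Berg--Kesten inequality, the probability that two of them are witnessed by disjoint sets of black vertices is at most the product of their probabilities.

\begin{lem}\label{Lem_Interior}
Let $j\geq1$ and let $Z$ be a subcomplex of $\Sd^{j-1}(\Delta_n)$ of dimension at most $n-2$, possibly empty. The vertices of $\Sd^j(\Delta_n)$ which are interior to $\Delta_n$ and outside $Z$ span a connected graph, and every other vertex is adjacent to one of them.
\end{lem}

\begin{proof}
These vertices include the barycenters of the $n$-simplices and of the interior $(n-1)$-simplices of $\Sd^{j-1}(\Delta_n)$, which span a connected graph. Every vertex of $\Sd^j(\Delta_n)$ is equal or adjacent to the barycenter of such an $n$-simplex.
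\end{proof}

The black ends of the edges met by a given component of $V_\epsilon$ lie in a single cluster, and so do their white ends. We thus get a graph $G$ whose vertices are the clusters and whose edges are the components of $V_\epsilon$. The size of a component is at most the size of each of its two clusters.

\begin{lem}\label{Lem_Tree}
If $K$ is simply connected, then $G$ is a tree. A path joining two clusters meets every component of $V_\epsilon$ which lies between them in $G$.
\end{lem}

\begin{proof}
Map the $1$-skeleton of $\Sd^d(K)$ to $G$ by collapsing each cluster and sending each two-coloured edge to the component which it meets. This map is onto on fundamental groups, because clusters are connected. It extends over the triangles, since a triangle has either no two-coloured edge or two which meet the same component. Hence $G$ is a tree. A path projects to a walk in $G$, which gives the last assertion.
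\end{proof}

\begin{defn}\label{Defn_Linked}
Let $S$ be a simplex of height $j$. Two vertices of $\Sd^j(S)$ are \emph{linked in $S$} if they are the ends of a path whose other vertices are black and interior to $S$. For $g\leq j$, we say that $S$ is \emph{$g$-linked} if any two vertices of $\Sd^g(S)$ are linked in $S$.
\end{defn}

These events are increasing and only depend on the colours in the interior of $S$. The colours of the two ends play no role.

\section{The planar case}\label{Sect_Plane}

In this section $\nu=\frac12$. Our aim is to link the corners of a triangle with a probability which does not depend on its height.

We use the Hex lemma in the following form. Suppose that four vertices cut the boundary of a triangulated disc into closed arcs $I_1,\dots,I_4$, in cyclic order. Then every path from $I_1$ to $I_3$ meets every path from $I_2$ to $I_4$. Moreover, for every colouring, either a black path joins $I_1$ to $I_3$ or a white path joins $I_2$ to $I_4$. We also recall that two connected subgraphs which both meet the three sides of a triangle intersect.

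\subsection{Crossing estimates}

\begin{prop}\label{Prop_Tube}
Let $\lambda$ be a continuous path in the interior of a finite triangulated surface $X$ and let $\eta>0$. There is $c>0$ such that for every large enough $j$, with probability at least $c$, some black path of $\Sd^j(X)$ can be parametrized so as to stay within distance $\eta$ of $\lambda$ at all times.
\end{prop}

\begin{proof}
Let $T=[u,v,w]$ be a triangle of positive height and let $m$ be the midpoint of $[v,w]$. The reflection which fixes $u$, composed with the exchange of colours, preserves the measure. By the Hex lemma, a black path of $T$ thus joins $[v,m]$ to $[w,u]$ with probability at least $\frac12$. Let $Y(T)$ be the event that the six paths obtained by permuting $u,v,w$ all exist. On $Y(T)$, the two paths starting from the two halves of a side intersect, and their union meets the three sides. So the six paths lie in a single cluster $C(T)$ of $T$, and every black path of $T$ from $[m,w]$ to $[u,v]$ meets $C(T)$.

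Let $T'=[u,v,w']$ be an adjacent triangle, let $\rho$ be the reflection of $T\cup T'$ which exchanges $w$ and $w'$, and let $m'=\rho(m)$. Let $E$ be the event that a black path of $T\cup T'$ joins $[m,w]$ to $[m',w']\cup[w',u]$. We claim that $\PP(E)\geq\frac14$.

With probability at least $\frac12$, a black path of $T$ joins $[m,w]$ to $[u,v]$. We condition on the one closest to $v$, denoted by $\gamma$, and call $s$ its starting point. If $\gamma$ ends at $u$, then $E$ holds. Otherwise, let $U$ be the set of vertices which $\gamma\cup\rho(\gamma)$ separates from $v$. It is invariant under $\rho$, and its colours are still independent and uniform. Let $J$ be the boundary arc from $s$ to $u$ through $w$. Outside $U$, repaint $T$ in black and $T'\setminus T$ in white, and apply the Hex lemma with the vertices $s,v,\rho(s),u$. We find either a black path in $U$ from a neighbour of $\gamma$ to $\rho(J)$, or a white path in $U$ from a neighbour of $\rho(\gamma)$ to $J$. These two events have the same probability and the first one implies $E$. This proves the claim.

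On $Y(T)\cap Y(T')\cap E\cap\rho(E)$, the clusters $C(T)$ and $C(T')$ are connected in $T\cup T'$. Indeed, the path given by $E$ meets $C(T)$ and the one given by $\rho(E)$ meets $C(T')$. If the first ends on $[m',w']$, it also meets $C(T')$, and likewise for the second. Otherwise they end on $[w',u]$ and $[w,u]$ respectively, so that they intersect.

Finally, choose $g$ so that the triangles of $\Sd^g(X)$ are small compared with $\eta$, and choose a chain of them which follows $\lambda$, consecutive ones sharing a side. By the Harris inequality, for $j>g$ the above events occur all along the chain with a probability bounded from below.
\end{proof}

\subsection{Paths between corners}

Proposition~\ref{Prop_Tube} gives paths which pass near a prescribed vertex. Reaching the vertex itself requires a further argument.

\begin{thm}\label{Thm_Corners}
There is $c_0>0$ such that two given corners of a triangle $T$ of any height are linked in $T$ with probability at least $c_0$.
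\end{thm}

\begin{proof}
Let $T=[v,u,w]$ have height $j\geq1$. An \emph{arm} from $v$ to a part of the side $[u,w]$ is a path from $v$ to that part whose intermediate vertices are black and interior to $T$. Let $a_j>0$ be the probability of an arm from $v$ to the half-open side $[u,w[$. An arm from $v$ to $[u,w[$ and an arm from $u$ to $[v,w[$ either share an intermediate vertex, or one of them already links $u$ and $v$. By the Harris inequality, it is thus enough to prove that $\inf_ja_j>0$.

Let now $T$ have height $j+1$. Denote by $o$ its barycenter and by $m,m'$ the midpoints of $[v,u]$ and $[v,w]$. Set $T_1=[v,o,m]$ and $T_2=[v,o,m']$. We denote by
\begin{itemize}
\item $A$ the event of an arm of $T$ from $v$ to $[u,w[$,
\item $A_1$ the event of an arm of $T_1$ from $v$ to $[o,m[$,
\item $A_2$ the event of an arm of $T_2$ from $v$ to $[o,m'[$.
\end{itemize}
The events $A_1$ and $A_2$ are independent and have probability $a_j$.

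\emph{Step 1.} We prove that
\begin{equation}\label{Eqn_Marginal}
\PP(A\cap A_1)+\PP(A\cap A_2)\geq a_j .
\end{equation}
On $A_1$, we condition on the arm $\gamma$ of $T_1$ closest to $[v,m]$, and call $z$ its last vertex. This only reveals colours of interior vertices of $T_1$ lying on $\gamma$ or between $\gamma$ and $[v,m]$. Let $\rho$ be the reflection of $T$ with axis $[w,m]$. The arcs $\gamma$, $\rho(\gamma)$, $[u,w]$ and $[w,v]$ bound a disc $D$ invariant under $\rho$. The colours of $z$ and of the interior vertices of $D$ are independent and uniform. Paint $\gamma\setminus\{z\}$ and $]u,w[$ in black, $\rho(\gamma)\setminus\{z\}$ and $]w,v[$ in white, and give $w$ a fixed colour.

Let $\alpha$ (respectively $\beta$) be the probability that a black path of $D$ joins $\gamma$ to $[u,w]$ when $w$ is white (respectively black). By symmetry, $\beta$ is also the probability that a white path joins $\rho(\gamma)$ to $[w,v]$ when $w$ is white. The Hex lemma thus gives $\alpha+\beta\geq1$. The first black crossing provides an arm of $T$ from $v$ to $]u,w[$, and the second an arm from $v$ to $]u,w]$. Denoting the latter event by $A'$, we get $\PP(A\cap A_1)+\PP(A'\cap A_1)\geq a_j$. The reflection which fixes $v$ maps $A'\cap A_1$ to $A\cap A_2$, and (\ref{Eqn_Marginal}) follows. We deduce that
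\begin{equation}\label{Eqn_Union}
\PP\big(A\cap(A_1\cup A_2)\big)\geq\max\big(a_j/2,\;a_j-a_j^2\big).
\end{equation}

\emph{Step 2.} We prove that there is $\delta>0$ such that for every large enough $j$,
\begin{equation}\label{Eqn_Gain}
\PP\big(A\setminus(A_1\cup A_2)\big)\geq a_{j-1}(\delta-a_j).
\end{equation}
Let $T_3$ be the triangle of $\Sd(T_1)$ which contains $v$ and has a side in $[v,o]$. Let $A_3$ be the event of an arm of $T_3$ from $v$ to its half-open opposite side. It has probability $a_{j-1}$ and is independent of $A_2$.

We embed $T$ in a larger triangulated disc and choose two disjoint curves. The first is a segment $\lambda'$ parallel and close to $[o,m]$, which crosses $T_1$, protrudes slightly at both ends and avoids $T_3$. The second, $\lambda$, starts in the interior of $T_1$, crosses $T_3$ through its two sides containing $v$, enters $T_2$, and then remains in the interior of $T$ until it crosses $]u,w[$. Let $F$ be the event that a black path follows $\lambda$ and $F'$ the event that a white path follows $\lambda'$, in the sense of Proposition~\ref{Prop_Tube}. For $\eta$ small, $F'$ is independent of $A_3\cap F$. By that proposition and the Harris inequality, $\PP(A_3\cap F\cap F')\geq\delta a_{j-1}$ for some $\delta>0$.

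The black path meets every arm of $T_3$ at an intermediate vertex, so that $A_3\cap F\subset A$. The white path separates $v$ from $[o,m]$ in $T_1$, so that $F'$ excludes $A_1$. Removing $A_3\cap A_2$, which has probability $a_{j-1}a_j$, we get (\ref{Eqn_Gain}).

\emph{Step 3.} If $a_j\geq\delta/4$ or $a_j\geq2a_{j-1}$, then (\ref{Eqn_Union}) gives $a_{j+1}\geq\min(\delta/8,a_{j-1})$. Otherwise $a_{j-1}(\delta-a_j)\geq\frac38\delta a_j\geq a_j^2$, and adding (\ref{Eqn_Union}) to (\ref{Eqn_Gain}) gives $a_{j+1}\geq a_j$. So $a_{j+1}\geq\min(a_{j-1},a_j,\delta/8)$ for every large enough $j$, and the sequence is bounded from below.
\end{proof}

\begin{cor}\label{Cor_Corners}
Let $T$ be a triangle of height $j$ and let $1\leq r\leq j$. Two given vertices of $\Sd^r(T)$ are linked in $T$ with probability at least $(c_0/2)^{2r}$.
\end{cor}

\begin{proof}
Let $x$ be one of them. Choose triangles $T=T_0\supset\dots\supset T_r$, with $T_i\in\Sd^i(T)$ and $x$ a corner of $T_r$, and denote their barycenters by $\hat T_i$. Any two consecutive terms of $x,\hat T_{r-1},\dots,\hat T_0$ are corners of a triangle of some subdivision of $T$, unless they coincide. We ask that these $r$ barycenters be black and that the $r$ pairs be linked in those triangles. We do the same for the other vertex and apply the Harris inequality.
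\end{proof}

\section{Linked simplices}\label{Sect_Linked}

This section is devoted to the proof of Theorem~\ref{Thm_IntroLinked}. We use the following description of links. If $F$ is a simplex of a complex $X$ and $T$ is a simplex of $\Sd^m(F)$ of the same dimension as $F$, then
\begin{equation}\label{Eqn_Link}
\Lk(T,\Sd^m(X))\cong\Sd^m(\Lk(F,X)).
\end{equation}
For $m=1$, both sides are the complex of flags of simplices strictly containing $F$, and the general case follows by induction.

\subsection{The case $n=3$}

\begin{prop}\label{Prop_Three}
Let $\nu=\frac12$ and $g\geq0$. The probability that a $3$-simplex is $g$-linked tends to one as its height grows to $+\infty$.
\end{prop}

\begin{proof}
Let $x\neq y$ be vertices of $\Sd^g(\Delta_3)$ and let $\eta>0$. Set $X=\Sd^{g+1}(\Delta_3)$ and colour $\Sd^j(X)$, with $j$ large. By Lemma~\ref{Lem_Interior}, there is a self-avoiding edge path $\alpha$ of $X$ from $x$ to $y$ whose other vertices are interior to $\Delta_3$. It has $l\geq2$ edges. We call \emph{segment of level $\tau$} an edge of $\Sd^\tau(\alpha)$. Throughout the proof, linked means linked in $\Delta_3$.

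\emph{Step 1. Along the segments.} Set $r_\tau=\lceil2\log_2\tau\rceil+1$ and consider the levels $\tau\geq1$ with $\tau+r_\tau\leq j$. By (\ref{Eqn_Link}), a segment $I$ of level $\tau$ is a side of at least $2^\tau$ triangles of $\Sd^\tau(X)$. Their interiors are disjoint and contained in the interior of $\Delta_3$. By Corollary~\ref{Cor_Corners}, the probability that some two vertices of $\Sd^{r_\tau}(I)$ are not linked is at most
$$(2^{r_\tau}+1)^2\exp\big(-2^\tau(c_0/2)^{2r_\tau}\big).$$
Moreover, a segment $I$ of level $\tau+1$ has no black vertex of $\Sd^{r_\tau-1}(I)$ in its interior with probability at most $2^{1-\tau^2}$. Both bounds remain summable in $\tau$ after multiplication by $l2^{\tau+1}$. So we can fix $t$, independent of $j$, such that with probability at least $1-\eta$ neither accident occurs for any $\tau\geq t$.

On this event, choose such a black vertex $y_I$ in each segment $I$ of level $\tau+1>t$. It is a vertex of $\Sd^{r_{\tau+1}}(I)$, and also of $\Sd^{r_\tau}(I^+)$, where $I^+$ is the segment of level $\tau$ containing $I$. Let $r\geq1$ satisfy $t+r+r_{t+r}\leq j$ and let $I_0$ be a segment of level $t$. A vertex of $\Sd^r(I_0)$ is linked to $y_I$ for a segment $I$ of level $t+r$ containing it, which is linked to $y_{I^+}$, and so on up to a vertex of $\Sd^{r_t}(I_0)$. Hence any two vertices of $\Sd^r(I_0)$ are linked.

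\emph{Step 2. Around the junctions.} Let $w$ be the common end of two segments $I,I'$ of level $t$. Its link $L$ in $\Sd^t(X)$ is a $2$-sphere. Fix an edge path of $L$, of length $k$, from the other end of $I$ to the other end of $I'$. For $1\leq s\leq j-t$, let $L_s$ be the link of $w$ in $\Sd^{t+s}(X)$. These spheres are disjoint and interior to $\Delta_3$, since each lies in the open star of $w$ in the previous subdivision. By (\ref{Eqn_Link}), $L_s\cong\Sd^s(L)$, so that $\Sd^j(X)$ induces on $L_s$ a copy of $\Sd^{j-t}(L)$. In this copy, the two ends of the chosen path become the points $L_s\cap I$ and $L_s\cap I'$.

By Theorem~\ref{Thm_Corners} and the Harris inequality, a black path of $L_s$ joins these two points with probability at least $(c_0/2)^{k+1}$. These events are independent for different values of $s$. As there are finitely many junctions $w$, we can fix $r$, independent of $j$, such that with probability at least $1-\eta$ every junction has such a path for some $s\leq r$.

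The ends of these paths are black vertices of $\Sd^r(I)$ and $\Sd^r(I')$. Together with Step~1, they link $x$ to $y$ with probability at least $1-2\eta$ when $j$ is large.
\end{proof}

Set $\delta=10^{-4}$. For $n=3$, we choose $g_0$ with $2^{1-2^{g_0}}<\delta$, and then $h_0\geq g_0$ such that a $3$-simplex of height $h_0$ is $g_0$-linked with probability greater than $1-\delta$ when $\nu=\frac12$. This probability is a continuous increasing function of $\nu$. So there is $\nu_1<\frac12$ such that for every $\nu>\nu_1$, it still exceeds $1-\delta$ and $(1-\nu)^{2^{g_0}-1}<\delta$. We set $\nu_1(3)=\nu_1$, and $\nu_1(n)=0$ for $n\geq4$.

\subsection{The general case}\label{Ssect_General}

\begin{thm}\label{Thm_Linked}
Let $n\geq3$ and $\nu>\nu_1(n)$. There is $C>0$ such that for all $0\leq g\leq j$, an $n$-simplex of height $j$ fails to be $g$-linked with probability at most $C^{g+1}2^{-2^{(j-g-C)/2}}$.
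\end{thm}

\begin{proof}
For $n=3$, we keep the above $g_0,h_0$. For $n\geq4$, we choose $g_0=h_0$ with $(1-\nu)^{2^{g_0}-1}<\delta$. An $n$-simplex of height $h_0$ is then $g_0$-linked with some probability $q>0$, since by Lemma~\ref{Lem_Interior} this happens when all its interior vertices are black.

Let $X$ be $\Sd^{g+1}(\Delta_n)$ or $\Sd^{g+2}(\Delta_n)$, chosen so that its simplices have height $h_0+2k$ with $k$ an integer. Taking $C$ large, we may assume that $k\geq1$, and that $(1-q)^{4^k}\leq\delta$ when $n\geq4$. Let $F$ be a triangle of $X$. The triangles and edges of $\Sd^{2(k-i)}(F)$ are said to have \emph{rank} $i$. We call them good or bad according to the following rules.
\begin{itemize}
\item A triangle of rank $0$ is good if it is a face of a $g_0$-linked $n$-simplex of height $h_0$.
\item An edge of rank $0$ is good if its interior contains a black vertex of its $g_0$-th subdivision.
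\item A triangle of rank $i+1$ is good if at most one of the $36$ triangles and $48$ interior edges of rank $i$ which it contains is bad.
\item An edge of rank $i+1$ is good if at most one of its four edges of rank $i$ is bad.
\end{itemize}

An $n$-simplex of height $h_0$ meets $F$ in a single face, so that the triangles and edges of rank $0$ in $F$ are good independently. Each is bad with probability at most $\delta$. For triangles and $n\geq4$, this holds because by (\ref{Eqn_Link}) each of them is a face of at least $(n-2)!^{2k}\geq4^k$ such $n$-simplices. If $q_i$ bounds the probability of being bad at rank $i$, then $\binom{84}{2}q_i^2$ bounds it at rank $i+1$. Since $\binom{84}2\delta<\frac12$, we can take $q_i\leq2^{-2^i}$. Hence all the triangles and edges of $X$ are good, except with the probability stated in the theorem.

The \emph{core} of a good triangle of rank $0$ is the triangle itself. The core of a good triangle of rank $i+1$ is the union of the cores of the good triangles of rank $i$ which it contains. The following properties hold by induction on the rank.
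\begin{enumerate}
\item Each corner of a good triangle belongs to its core. Indeed, it lies in four triangles of the previous rank.
\item If two good triangles share a good edge, then this edge contains a good edge of rank $0$ which is a side of a triangle of rank $0$ of each core. Indeed, the edge has four pieces, and each of the three good simplices spoils at most one of them.
\item Any two triangles of rank $0$ in the core of a good triangle are joined by a chain in this core, consecutive ones sharing a good edge of rank $0$. This follows from the second property, since the dual graph of $\Sd^2(\Delta_2)$ remains connected after deleting one vertex or one edge. It consists of six hexagons in a ring, adjacent ones being joined by two disjoint edges.
\end{enumerate}

Assume that all the triangles and edges of $X$ are good, and let $x\neq y$ be vertices of $\Sd^g(\Delta_n)$. By Lemma~\ref{Lem_Interior}, an edge path of $X$ joins them through interior vertices. The links of these vertices are connected. So there is a chain of triangles of $X$ from $x$ to $y$ in which consecutive ones share an edge, and all these triangles and edges have a vertex interior to $\Delta_n$. The three properties turn it into a chain of good triangles of rank $0$ from $x$ to $y$, consecutive ones sharing a good edge not contained in $\partial\Delta_n$. Pick a black vertex of the $g_0$-th subdivision in the interior of each of these edges. In the sequence formed by $x$, these vertices and $y$, consecutive terms are linked in an $n$-simplex of height $h_0$. Thus $x$ and $y$ are linked in $\Delta_n$.
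\end{proof}

\section{Asymptotic topology of $V_\epsilon$, the giant component}\label{Sect_Giant}

\subsection{The giant clusters}

In this subsection, $K=\Delta=\Delta_n$ with $n\geq3$, and $\nu>\nu_1(n)$. We set $g_j=\lfloor j/2\rfloor$. For an $n$-simplex $S$ of height $j\geq4$, we denote by $B(S)$ the set of black vertices of $\Sd^{g_j}(S)$.

\begin{defn}
The simplex $S$ is \emph{sound} if it is $g_j$-linked and each of its facets contains a black vertex of $\Sd^{g_j-1}(S)$. It is \emph{anchored} if $j<d$ and all the siblings of $S$ and of its ancestors are sound. We denote by $\cB$ the union of the black clusters which meet $B(\Delta)$.
\end{defn}

By Theorem~\ref{Thm_Linked}, the probability that a simplex of height $j$ is not sound is summable in $j$. In particular, $\cB$ is a single cluster with high probability. Also, a simplex of height $h<d$ is anchored with probability at least $1-\eta_h$, where $\eta_h$ does not depend on $d$ and tends to zero as $h$ grows. This event does not depend on the colours in the interior of the simplex.

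\begin{lem}\label{Lem_Anchor}
If $S$ is anchored and has height $h$, then $\partial S$ contains a vertex of $\Sd^{h-1}(S)$ which is joined to $B(\Delta)$ by a black path avoiding the interior of $S$.
\end{lem}

\begin{proof}
Let $S=S_h\subset\dots\subset S_d=\Delta$ be the ancestors of $S$, and let $B_j$ be the union of the sets $B(S')$ over the siblings $S'$ of $S_j$. The dual graph of $\Sd(\Delta_n)$ is a Cayley graph of a symmetric group, so it remains connected after deleting a vertex. Two sound siblings with a common facet share a vertex of their sets $B(S')$. Hence the vertices of $B_j$ are joined to one another by black paths avoiding the interior of $S$.

If $j+1<d$, then $S_{j+1}$ shares a facet with one of its siblings $S'$. This facet is covered by facets of $n!$ children of $S_{j+1}$, one of which is a sibling $S''$ of $S_j$. The corresponding facet of $S''$ contains a black vertex of $\Sd^{g_j-1}(S'')$, which belongs to $B(S'')\cap B(S')$. So $B_j$ meets $B_{j+1}$. In the same way, $B_{d-1}$ meets $B(\Delta)$. Finally, a facet shared by $S$ and a sibling contains a vertex of $B_h$.
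\end{proof}

\begin{prop}\label{Prop_Unique}
Let $L_M$ be the sum of the sizes of the black clusters of size at least $M$ which are not contained in $\cB$. Then $\lim_{M\to+\infty}\limsup_{d\to+\infty}\E(L_M)/N=0$.
\end{prop}

\begin{proof}
Choose $\nu'\in\,]\nu_1(n),\nu[$ and define $\nu''>0$ by $(1-\nu')(1-\nu'')=1-\nu$. The set of black vertices is the union of two independent sets, of densities $\nu'$ and $\nu''$. Fix $h\geq4$ and call \emph{boxes} the $n$-simplices of height $h$. In this proof, anchored boxes and $\eta_h$ refer to the first set only. Let $c>0$ be the probability that the second set contains all the interior vertices of a given box.

Fix a chamber $s$. We reveal the first set everywhere, and the second one on the boundaries of all boxes and inside the box containing $s$. Then we explore the black cluster $C$ which meets $s$, if there is one. Each time the explored part touches a new box, we reveal the second set inside this box. Conditionally on the past, the interior is entirely black with probability at least $c$. If this happens in an anchored box, then $C\subset\cB$ by Lemmas~\ref{Lem_Interior} and \ref{Lem_Anchor}. So the probability that $C\not\subset\cB$ and that $C$ meets at least $k$ anchored boxes is at most $(1-c)^{k-1}$.

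A chamber counted by $L_M$ either is of this kind, or lies in a box which is not anchored, or lies in an anchored box while its cluster meets fewer than $k$ such boxes. There are at most $N/M$ clusters of size at least $M$, and each of them has at most $k(n+1)!^h$ chambers of the last kind. Therefore, for $d>h$,
$$\E(L_M)/N\leq(1-c)^{k-1}+\eta_h+k(n+1)!^h/M .$$
We let $M$, then $k$, then $h$ grow to $+\infty$.
\end{proof}

\subsection{The giant component of a simplex}

From now on $\nu_1(n)<\nu<1-\nu_1(n)$, so that the above applies to both colours. We denote by $\cW$ the white analogue of $\cB$. We call a simplex \emph{doubly anchored} if it is anchored for both colours, and we enlarge $\eta_h$ so that this fails with probability at most $\eta_h$.

When $\cB$ and $\cW$ are single clusters which are adjacent in the tree of Lemma~\ref{Lem_Tree}, we denote by $\Gamma_\Delta$ the component of $V_\epsilon$ between them. Otherwise we set $\Gamma_\Delta=\emptyset$.

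\begin{cor}\label{Cor_Gamma}
With high probability, $\Gamma_\Delta\neq\emptyset$. If $L'_M$ is the sum of the sizes of the other components of $V_\epsilon$ of size at least $M$, then $\lim_M\limsup_d\E(L'_M)/N=0$. Moreover, $P_d(\sigma)$ tends to one.
\end{cor}

\begin{proof}
With probability at least $1-2\eta_h$, at least half of the $n$-simplices of height $h$ are doubly anchored. Each of them contains a path from $\cB$ to $\cW$. By Lemma~\ref{Lem_Tree}, every component lying between $\cB$ and $\cW$ in the tree then has size at least $N/(2(n+1)!^h)$. If there are two or more such components, some third cluster has at least this size. By Proposition~\ref{Prop_Unique}, the probability of this tends to zero. Since $h$ is arbitrary, the first assertion follows.

Every other component borders a cluster different from $\cB$ and $\cW$, which meets all its chambers. So the second assertion follows from Proposition~\ref{Prop_Unique}. Finally, with high probability both $\sigma$ and $\partial\Delta$ contain vertices of $\Sd^{g_d}(\Delta)$ of both colours. Then $\Gamma_\Delta$ meets $\sigma$ and $\partial\Delta$, by Lemma~\ref{Lem_Tree}.
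\end{proof}

For $1\leq p\leq n-2$, we call \emph{$p$-handle} an open subset of $V_\epsilon$, contained in the interior of $\Delta$, which is homeomorphic to the complement of a point in $S^p\times S^{n-1-p}$.

\begin{prop}\label{Prop_Handles}
Let $1\leq p\leq n-2$. There is $c>0$ such that for $d$ large, the expected maximal number of disjoint $p$-handles in $\Gamma_\Delta$ is at least $cN$.
\end{prop}

\begin{proof}
Fix $h\geq4$ with $\eta_h\leq\frac12$ and let $S$ be an $n$-simplex of height $h$. We condition on the colours outside the interior of $S$ and assume that $S$ is doubly anchored. Let $x$ and $y$ be the black and white vertices of $\partial S$ given by Lemma~\ref{Lem_Anchor}.

Let $\Sigma$ be the boundary of a $(p+1)$-simplex of $\Sd^2(S)$ disjoint from $\partial S$. By Lemma~\ref{Lem_Interior}, there is a self-avoiding edge path $\alpha$ of $\Sd^{h-1}(S)$ from $x$ to $\Sigma$, whose other vertices are interior to $S$ and which meets $\Sigma$ only at its last vertex $z$. Set $Z=\Sigma\cup\alpha$. With a probability bounded from below in terms of $n,\nu,h$ only, the interior vertices of $\Sd^h(S)$ are black on $Z$ and white elsewhere. Assume that this is the case. Then the vertices of $Z$ belong to $\cB$. The white interior vertices belong to $\cW$, since by Lemma~\ref{Lem_Interior} they span a connected graph containing a neighbour of $y$.

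Consider the edges of $\Sd^h(S)$ with exactly one end in $\Sigma$. As $\Sigma$ is a full subcomplex of $\Sd^h(S)$, the union $H$ of their dual blocks is the boundary of a regular neighbourhood of $\Sigma$. By uniqueness of regular neighbourhoods (see Chapter~3 of \cite{RS}), $H$ is homeomorphic to $S^p\times S^{n-1-p}$. All these edges join $\cB$ to $\cW$, except the one which joins $z$ to the midpoint of the last edge of $\alpha$. The block dual to the latter is an $(n-1)$-ball. Its complement in $H$ is open in $V_\epsilon$ by invariance of domain, so it is a $p$-handle. This handle lies in the interior of $S$, and it lies in $\Gamma_\Delta$ as soon as $\Gamma_\Delta\neq\emptyset$. We conclude by summing over the $N/(n+1)!^h$ simplices $S$.
\end{proof}

\subsection{The Betti numbers}

We return to a general complex $K$. For $m\leq d$, let $V_\epsilon^m$ be the union of the components of $V_\epsilon$ which are contained in the interior of an $n$-simplex of height $m$.

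\begin{lem}\label{Lem_LLN}
For every $n\geq2$ and $\nu\in\,]0,1[$, $b_p(V_\epsilon)/N$ converges in $L^2$ to $e_{p,\nu}(n)$. Likewise, $b_p(V^m_\epsilon)/N$ converges in $L^2$ to a constant, which tends to $\tilde e_{p,\nu}(n)$ as $m$ grows to $+\infty$.
\end{lem}

\begin{proof}
The expectations converge by \cite{SW2}, since $b_p(V^m_\epsilon)$ is the sum of the $\tilde b_p$ of the $n$-simplices of height $m$. Let $\deg v$ be the number of chambers containing a vertex $v$. A subdivision replaces the maximal degree $D$ by at most $\max(n!D,(n+1)!)$, so that $\deg v=O(n!^d)$. As $\sum_v\deg v=(n+1)N$, we get $\sum_v(\deg v)^2=o(N^2)$.

Changing the colour of $v$ only affects the cells of $V_\epsilon$ associated with simplices containing $v$, so it changes $b_p(V_\epsilon)$ by $O(\deg v)$. For fixed $m$, it also changes $b_p(V^m_\epsilon)$ by $O(\deg v)$. The Efron--Stein inequality \cite{ES} bounds the variance of a function of independent variables by the sum of the squares of such changes. So both variances are $o(N^2)$.
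\end{proof}

\begin{thm}\label{Thm_Giant}
Let $n\geq3$ and $\nu_1(n)<\nu<1-\nu_1(n)$. Then $e_{p,\nu}(n)>\tilde e_{p,\nu}(n)$ for every $1\leq p\leq n-2$, and the conclusions of Theorem~\ref{Thm_IntroGiant} for this case hold.
\end{thm}

\begin{proof}
Corollary~\ref{Cor_Gamma} provides a component $\Gamma_\Delta$ of $V_\epsilon\cap\Delta$ in each $n$-simplex $\Delta$ of $K$. Let $\Delta,\Delta'$ share a facet. With high probability, this facet contains vertices of both colours of its $g_d$-th subdivision. Then the giant clusters of $\Delta$ and $\Delta'$ meet, colour by colour. By Lemma~\ref{Lem_Tree} applied to $\Delta\cup\Delta'$, the sets $\Gamma_\Delta$ and $\Gamma_{\Delta'}$ are joined by a path of $V_\epsilon\cap(\Delta\cup\Delta')$. Thus, with high probability, all the $\Gamma_\Delta$ are nonempty and lie in one component $\Gamma$ of $V_\epsilon$, which meets $\partial\Delta$ for each $\Delta$. We set $\Gamma=\emptyset$ when this fails.

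Let $R_m$ be the size of $V_\epsilon\setminus(V^m_\epsilon\cup\Gamma)$. If $\Gamma\neq\emptyset$, a chamber of $\Delta$ counted by $R_m$ meets a component of $V_\epsilon\cap\Delta$ which differs from $\Gamma_\Delta$ and meets the boundary of an $n$-simplex of height $m$. These boundaries contain in all at most $(n+1)^{1-m}N$ facets of chambers, and each of those meets at most one component of $V_\epsilon\cap\Delta$. Separating the components according to whether their size is at least $M$, we get
$$\limsup_{d\to+\infty}\frac{\E(R_m)}N\leq\limsup_{d\to+\infty}\frac{\E(L'_M)}{(n+1)!^d}+M(n+1)^{1-m}.$$
By Corollary~\ref{Cor_Gamma}, the left hand side tends to zero as $m$ grows to $+\infty$. By (\ref{Eqn_Size}),
$$0\leq b_p(V_\epsilon)-b_p(V_\epsilon^m)-b_p(\Gamma)\leq2^{n+1}R_m .$$
Lemma~\ref{Lem_LLN} then shows that $b_p(\Gamma)/N$ converges in $L^1$ to $e_{p,\nu}(n)-\tilde e_{p,\nu}(n)$.

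Let $1\leq p\leq n-2$. If $\Gamma$ contains $k$ disjoint $p$-handles, collapsing their complement maps $\Gamma$ to a wedge of $k$ copies of $S^p\times S^{n-1-p}$. This map is onto on $H_p$, because removing a point does not change $H_p$ of this product. So $b_p(\Gamma)\geq k$, and the limit is positive by Proposition~\ref{Prop_Handles}.

By (\ref{Eqn_Size}), it follows that $|\Gamma|\geq cN$ with high probability, for some $c>0$. Every other component has size at most $\max((n+1)!^m,R_m)$ for every $m$, hence $o(N)$ in probability. So $\Gamma=\Gamma_\epsilon$ with high probability. As Betti numbers are $O(N)$, the convergence in $L^1$ holds for $\Gamma_\epsilon$ too.

Finally, if $K$ is a manifold, every loop of $K$ is homotopic to one which follows a closed chain of $n$-simplices, consecutive ones $\Delta,\Delta'$ sharing a facet. Each $\Delta\cup\Delta'$ is simply connected and contains a path of $\Gamma$ from $\Gamma_\Delta$ to $\Gamma_{\Delta'}$. These paths, joined inside the $\Gamma_\Delta$, form a loop of $\Gamma$ in the same homotopy class.
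\end{proof}

\section{Asymptotic topology of $V_\epsilon$, absence of a giant component}\label{Sect_None}

We fix an $n$-simplex $\sigma_0$ of $\Sd^2(\Delta_n)$ disjoint from $\partial\Delta_n$. Note that if $V_\epsilon$ joins a simplex $\sigma$ to $\partial\Delta_n$, then so do a black path and a white path.

\begin{lem}\label{Lem_Shells}
If $\sup_{d\geq2}P_d(\sigma_0)<1$, then $e_{p,\nu}(n)=\tilde e_{p,\nu}(n)$ for every $p$, and $|\Gamma_\epsilon|/N$ tends to zero in $L^1$.
\end{lem}

\begin{proof}
Let $1-c$ be the supremum. Choose a copy $\sigma_0(S)$ of $\sigma_0$ in each $n$-simplex $S$ of height at least two. Pick a chamber $S_0$ uniformly at random and let $S_0\subset S_1\subset\dots\subset S_m$ be its ancestors up to height $m$. For each $1\leq i\leq m/4$, independently, we have both $S_{4i-2}=\sigma_0(S_{4i})$ and $S_{4i-4}=\sigma_0(S_{4i-2})$ with probability $(n+1)!^{-4}$. For these values of $i$, the closed shells between $\partial S_{4i}$ and $\partial S_{4i-2}$ are disjoint. So they are crossed by $V_\epsilon$ independently, each with probability at most $1-c$. A component which meets $S_0$ and $\partial S_m$ crosses them all. Hence, for $d\geq m$,
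$$\E\big(|V_\epsilon\setminus V^m_\epsilon|\big)/N\leq\big(1-c\,(n+1)!^{-4}\big)^{\lfloor m/4\rfloor}.$$
The result follows from (\ref{Eqn_Size}) and Lemma~\ref{Lem_LLN}.
\end{proof}

\subsection{The case $n=2$}

\begin{cor}\label{Cor_Plane}
Theorems~\ref{Thm_Main}, \ref{Thm_IntroGiant} and \ref{Thm_IntroCross} hold for $n=2$.
\end{cor}

\begin{proof}
By symmetry, we may assume that $\nu\leq\frac12$. Let $\lambda$ be a curve which winds around $\sigma$ in the interior of $\Delta_2$ and crosses itself transversally to close up. A white path following $\lambda$ separates $\sigma$ from $\partial\Delta_2$. By Proposition~\ref{Prop_Tube} and monotonicity in $\nu$, such a path exists with a probability bounded from below for large $d$. For each of the remaining values of $d$, $V_\epsilon$ is empty with positive probability. So $\sup_dP_d(\sigma)<1$, and Lemma~\ref{Lem_Shells} applies.

If $\nu=\frac12$, we embed $\Delta_2$ in a larger disc and apply Proposition~\ref{Prop_Tube} to two disjoint curves. With a probability bounded from below, a black path and a white path both join $\sigma$ to $\partial\Delta_2$. By Lemma~\ref{Lem_Tree}, a component of $V_\epsilon$ lying between their clusters meets both $\sigma$ and $\partial\Delta_2$.
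\end{proof}

\subsection{The case $n=3$}

The following proposition, with Lemma~\ref{Lem_Shells} and the symmetry between the colours, completes the proofs of Theorems~\ref{Thm_Main} and \ref{Thm_IntroGiant}. It relies on the fact that a triangle lies in at most two $3$-simplices, however often we subdivide.

\begin{prop}\label{Prop_Small}
If $n=3$, there is $\nu_0>0$ such that $P_d(\sigma_0)\leq\frac12$ for all $d\geq2$ and $\nu<\nu_0$.
\end{prop}

\begin{proof}
In this proof, paths are self-avoiding. Let $X$ be a triangulated $3$-ball. The \emph{carrier} of a point is the smallest simplex of $X$ containing it. A path of $\Sd^j(X)$ is \emph{$X$-short} if the carriers of all its vertices contain a common edge of $X$, and \emph{$X$-long} otherwise. We make two observations.

First, a path made of two consecutive $\Sd(X)$-short paths is $X$-short. Indeed, let $[\hat\sigma,\hat\tau]$ and $[\hat\sigma',\hat\tau']$ be the two common edges, where $\sigma$ is a proper face of $\tau$ and $\sigma'$ of $\tau'$. The two adjacent vertices at the junction lie in a simplex of $\Sd(X)$, which contains both edges. So one of $\tau,\tau'$ is a face of the other. This face has positive dimension and lies in the carrier of every vertex of the path. It follows that a path made of at most four consecutive $\Sd^2(X)$-short paths is $X$-short.

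Second, an $X$-long path which avoids the vertices of $X$ contains an $X$-long path lying in the closed star of a triangle of $X$. Indeed, let $z_0,\dots,z_k$ be a minimal long subpath. Here $j\geq1$, so adjacent vertices have nested carriers, and thus $k\geq2$. The carriers of $z_0,\dots,z_{k-1}$ contain an edge, and those of $z_1,\dots,z_k$ contain a different edge. So those of $z_1,\dots,z_{k-1}$ contain a common triangle, and the subpath lies in its closed star.

Let $X$ be one $3$-simplex or two $3$-simplices glued along a triangle, and let $y_j$ be the larger of the two probabilities that $\Sd^j(X)$ contains a black $X$-long path. Let $C$ bound the number of simplices of $Y=\Sd^2(X)$. Then $y_0,y_1\leq C\nu$.

Consider a black $X$-long path of $\Sd^{j+2}(X)$ which avoids the vertices of $Y$. Its shortest initial $Y$-long subpath consists of two $Y$-short paths, the second being a single vertex. By the first observation, the rest of the path is $Y$-long too. By the second one, we find two disjoint black $Y$-long paths, each lying in the closed star of a triangle of $Y$. The van den Berg--Kesten inequality gives
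$$y_{j+2}\leq C\nu+(Cy_j)^2 ,$$
where the first term bounds the probability that some vertex of $Y$ is black. If $4C^3\nu\leq1$, we deduce by induction that $y_j\leq2C\nu$ for every $j$.

Finally, $\sigma_0$ and $\partial\Delta_3$ are disjoint subcomplexes of $Y=\Sd^2(\Delta_3)$, so a path which joins them is $Y$-long. By the second observation, $P_d(\sigma_0)\leq C\nu+Cy_{d-2}\leq(C+2C^2)\nu$, which is at most $\frac12$ for $\nu$ small.
\end{proof}

\end{document}
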